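\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcounter{num}[subsection]
\renewcommand{\thenum}{(\thesubsection.\arabic{num})}
\newcommand{\numero}{\medskip\refstepcounter{num}\noindent{\sc\thenum}\ }
\newenvironment{stm}[1]{\medskip\refstepcounter{num}\noindent
{\sc\thenum\ #1.}\ \it}{\par\medskip}
\newenvironment{pf}{\noindent{\sc Proof.}\ }{\hfill Q.E.D.\par\medskip}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\newcommand{\D}{\mathrm{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\title{A short proof of the theorem on explicit models\\ for perverse sheaves}
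\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gudiel Rodr\'{\i}guez and Narv\'aez Macarro proved that generalized perverse
sheaves on a space with two strata are equivalent to an explicit category of
gluing data. We give a short proof of their theorem, with the same hypotheses
and the same two functors. The equivalence is read off from one distinguished
triangle, without induction on the perversity. A quasi-isomorphism of cones then
identifies its quasi-inverse.
\medskip

{\footnotesize\noindent{\sc Keywords:} perverse sheaf, derived category,
$t$-structure, gluing data, acyclic resolution.}
\end{abstract}

\section*{Introduction}

Perverse sheaves are defined in \cite{bbd} as objects of a derived category.
Descriptions by gluing data, such as those of Verdier \cite{ver} and
MacPherson--Vilonen \cite{mv}, reduce them to abelian data on the strata. For a
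space with an open stratum $U$ and a closed stratum of perversity $d$, Gudiel
Rodr\'{\i}guez and Narv\'aez Macarro \cite{gn} obtained a description by
ordinary sheaves which needs no constructibility assumption. It extends the
conical case with $d=1$ studied in \cite{nar}. They construct a category
$\gB^d_\F$ of gluing data, a functor $B_d$ which turns a datum into a complex of
sheaves, and a functor $D_d$ in the other direction, obtained by iterating a
cone functor $\Phi$. Their main theorem, \cite[(3.2.2)]{gn}, says that $B_d$ and
$D_d$ are quasi-inverse.
\medskip

The proof in \cite{gn} constructs both isomorphisms $\Id\simeq D_dB_d$ and
$\Id\simeq B_dD_d$ by induction on $d$. Cones are not functorial in a
triangulated category, so the second one is built in the derived category of
arrows. This requires a functorial form of the rotation axiom, a partial
comparison with the category of arrows of the derived category, and control of
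signs along the induction.

In this paper we prove the same theorem without any of these tools. The main
idea is to cut the complex $B_d\cO$ just before its last term. What remains is a
complex $P$ which is a derived direct image from $U$, so morphisms into $P$ can
be computed on $U$. What is cut off is a single sheaf in top degree, so
morphisms into it are chain maps. These two remarks show directly that $B_d$ is
an equivalence, and $\Phi$ plays no role. It is then enough to check
$D_dB_d\simeq\Id$, which holds because $\Phi$ deletes the first term of a model.
\medskip

The definitions and the theorem are due to \cite{gn}; none of the results of
that paper is used. Our lemma \ref{step} corresponds to \cite[(3.3.1)]{gn}, and
the retraction $\nu$ on which it rests already appears there. We use $\nu$ to
map out of the cone rather than into it, which makes the auxiliary splittings
and matrices of {\it loc.~cit.} unnecessary. Studying extensions over a stratum
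through a triangle with one vertex determined by the open part goes back to
\cite{mv}. Closest to our First Part is the work of Dupont \cite{dup}, who
reconstructs a constructible perverse sheaf as the cone of a morphism from a
complex bounded above to a shifted sheaf. She uses a suitably chosen closed
subset, and makes the cone functorial by a uniqueness criterion for morphisms of
triangles. Here the subset is replaced by a truncated resolution, and no such
criterion is needed. There is also a sequel \cite{gn2} to \cite{gn}, which we
have not been able to consult.
\medskip

Section 1 fixes the setting and recalls three standard facts. Section 2 defines
$\Phi$ and its iterates. Section 3 contains the theorem and its proof. In
section 4 we recover the effect of $\Phi$ on perversities and extend the
equivalence to arbitrary functorial acyclic resolutions.

\section{Preliminaries and notations}

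\subsection{Perverse sheaves}

Let $X$ be a ringed space, $j:U\to X$ a dense open subset, $i:C\to X$ its
complement and $\Sigma=\{C,U\}$. For $*=X,U,C$, write $\gB_*$ for the category
of sheaves of modules over the restricted sheaf of rings. Fix full abelian
subcategories $\gA_*\subset\gB_*$ closed under kernels, cokernels and
extensions, and put $\cD_*=\D^+_{\gA_*}(\gB_*)$. As in \cite{gn}, the functors
$i_*,i^*,\R i^!,j_!,j^*,\R j_*$ are assumed to respect the $\cD_*$. We denote
cohomology sheaves by $h^n$ and differentials by $\partial$. We identify
$j^*j_*$ with the identity, and a complex whose cohomology lies in degree $0$
with its $h^0$.

\begin{stm}{Definition}
For $d\geq0$, the category $\Perv^d(X,\Sigma)$ of {\em $d$-perverse sheaves} is
the full subcategory of $\cD_X$ formed by the $K$ such that
$$h^nj^*K=0\ \ (n\neq0),\qquad h^ni^*K=0\ \ (n>d),\qquad
h^n\R i^!K=0\ \ (n<d).$$
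\end{stm}

This is the core of the glued $t$-structure of \cite[1.4.10]{bbd}.

\numero\label{facts} We use the following standard facts (see
\cite[1.3, 1.4]{bbd}). Morphisms are taken in the derived category.
\begin{enumerate}
\item[(a)] Every $K\in\D^+(\gB_X)$ lies in a distinguished triangle
$i_*\R i^!K\to K\to\R j_*j^*K\xrightarrow{+1}$.
\item[(b)] Let $P$ be a bounded complex whose terms are direct images of
$j_*$-acyclic sheaves on $U$. Then $P\simeq\R j_*j^*P$. Consequently
$\R i^!P=0$, and $j^*:\Hom(K,P)\to\Hom(j^*K,j^*P)$ is bijective for every
$K\in\D^+(\gB_X)$.
\item[(c)] Let $M$ be a complex with $M^n=0$ for $n>m$, and let $\cF$ be a
sheaf. Then $\Hom(M,\cF[-m])=\Hom(h^mM,\cF)$. In other words, each morphism
$M\to\cF[-m]$ comes from a unique chain map, that is, from a unique
$e:M^m\to\cF$ with $e\circ\partial^{m-1}=0$.
\end{enumerate}

\subsection{The functors $\F$ and $\Q$}

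\numero\label{hyp} The hypotheses are those of \cite[(1.3.1), (2.2.1)]{gn}. We
are given an exact functor $G$ from $\gB_U$ to an abelian category and a right
adjoint $F$ of $G$, with unit $\alpha:\Id\to\F:=FG$ and counit $\beta$. We
assume that $\alpha$ is injective, that $\F$ restricts to an exact endofunctor
of $\gA_U$, and that
$$\R^nj_*(\F A)=0,\qquad \R^n(j_*\F)(A)=0\qquad(A\in\gA_U,\ n>0).$$
By the first vanishing, $j_*\F A=\R j_*(\F A)$ belongs to $\gA_X$. By the
second, $j_*\F$ is exact on $\gA_U$.

The triangle identities of the adjunction show that $\nu:=F\beta G:\F\F\to\F$
satisfies
\begin{equation}\label{nu}
\nu\circ(\alpha\F)=1,\qquad \nu\circ(\F\alpha)=1.
\end{equation}

\numero Let $q:\F\to\Q$ be the cokernel of $\alpha$; the functor $\Q$ preserves
$\gA_U$. Put $q^n=q\Q^n$ and $g^n=(\alpha\Q^{n+1})\circ q^n$. Splicing short
exact sequences gives, for $\cL\in\gA_U$ and $d\geq1$, an exact sequence
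\begin{equation}\label{res}
0\to\cL\xrightarrow{\alpha}\F\cL\xrightarrow{g^0}\cdots
\xrightarrow{g^{d-2}}\F\Q^{d-1}\cL\xrightarrow{q^{d-1}}\Q^d\cL\to0 .
\end{equation}

\section{Construction of the functor $\Phi$ and its iterates}

\subsection{The functor $\Phi$}

\numero Put $E=j_*\F j^*$, and let $\rho:\Id\to E$ be adjoint to $\alpha j^*$.
For a complex $M$ of sheaves on $X$ we have the complex
$$\cone(\rho_M)^n=EM^n\oplus M^{n+1},\qquad
\partial(y,x)=(\partial y+\rho x,-\partial x).$$
The functor $M\mapsto\cone(\rho_M)$ preserves homotopies, and $\Phi$ is its
right derived functor:
$$\Phi K=\cone(\rho_I)\qquad\text{for an injective resolution }K\to I
\text{ of }K\in\D^+(\gB_X).$$
This is the functor of \cite[(2.2.2)]{gn}. For a bounded below complex $M$, the
resolution induces a morphism $c_M:\cone(\rho_M)\to\Phi M$ in the derived
category, natural with respect to chain maps.

\numero\label{u1} Let $\cE\subset\D^+(\gB_X)$ be the full subcategory of the $K$
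such that $\cL=j^*K$ is an object of $\gA_U$ placed in degree $0$. It contains
all $d$-perverse sheaves. For $K\in\cE$ the complex $j^*I$ is an injective
resolution of $\cL$, so by \ref{hyp} we get a quasi-isomorphism
$j_*\F\cL\to EI$. Composing it with the inclusion $EI\subset\cone(\rho_I)$
defines a natural morphism
$$u^1_K:j_*\F j^*K\to\Phi K.$$
Over $U$, the triangle of $\rho_I$ reads
$\cL\xrightarrow{\alpha}\F\cL\xrightarrow{j^*u^1}j^*\Phi K\xrightarrow{+1}$.
Hence $\Phi K\in\cE$, and there is a unique isomorphism
$\xi^1_K:\Q j^*K\to j^*\Phi K$ with $\xi^1\circ q=j^*u^1$.

\subsection{Iteration}

\numero Starting from $\xi^0=1$, we define natural morphisms
$\xi^n:\Q^nj^*\xrightarrow{\sim}j^*\Phi^n$ and
$u^{n+1}:j_*\F\Q^nj^*\to\Phi^{n+1}$ on $\cE$ by
\begin{equation}\label{iter}
\xi^{n+1}=(\xi^1\Phi^n)\circ(\Q\xi^n),\qquad
u^{n+1}=(u^1\Phi^n)\circ(j_*\F\xi^n).
\end{equation}
These are the morphisms of \cite[(3.1.7)]{gn}. The recursion for $u^{n+1}$ is
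written differently there, but both versions unwind to
$(u^1\Phi^n)\circ j_*\F(\xi^1\Phi^{n-1}\circ\Q\xi^1\Phi^{n-2}\circ\cdots\circ
\Q^{n-1}\xi^1)$. From $j^*u^1=\xi^1\circ q$ and the naturality of $q$ we get
\begin{equation}\label{rel}
j^*u^{n+1}=\xi^{n+1}\circ q^n.
\end{equation}

\section{The equivalence of categories}

From now on $d\geq1$.

\subsection{Gluing data}

\begin{stm}{Definition}
An object of $\gB^d_\F$ is a quadruple $\cO=(\cL,\cF,u,\sigma)$, with
$\cL\in\gA_U$, $\cF\in\gA_X$, a morphism $u:j_*\F\Q^{d-1}\cL\to\cF$ and an
isomorphism $\sigma:\Q^d\cL\to j^*\cF$, subject to
$$j^*u=\sigma\circ q^{d-1}\qquad\text{and, if $d\geq2$,}\qquad
u\circ j_*g^{d-2}=0.$$
A morphism $\cO\to\cO'$ is a pair $(f:\cL\to\cL',\ g:\cF\to\cF')$ with
$g\circ u=u'\circ j_*\F\Q^{d-1}f$.
\end{stm}

\numero\label{tri} To $\cO$ we attach, functorially, the complex in degrees
$[0,d]$
$$B_d\cO=\bigl[\,\underbrace{j_*\F\cL\xrightarrow{j_*g^0}\cdots
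\xrightarrow{j_*g^{d-2}}j_*\F\Q^{d-1}\cL}_{P(\cL)}
\xrightarrow{\ u\ }\cF\,\bigr].$$
Its first $d$ terms form a complex $P(\cL)$, functorial in $\cL$, to which
\ref{facts}(b) applies. Write $B=B_d\cO$ and $P=P(\cL)$. The termwise split
exact sequence $0\to\cF[-d]\to B\to P\to0$ gives a distinguished triangle
\begin{equation}\label{T}
\cF[-d]\xrightarrow{\ \iota\ }B\xrightarrow{\ p\ }P
\xrightarrow{\pm u}\cF[1-d],
\end{equation}
where the sign does not depend on $\cO$.

The complex $B$ is $d$-perverse. Indeed, its terms lie in $\gA_X$ and vanish
above degree $d$; by (\ref{res}), $\alpha:\cL\to j^*B$ is a quasi-isomorphism;
and $\R i^!B\simeq\R i^!\cF[-d]$ because $\R i^!P=0$. We identify $j^*B$ with
$\cL$ through $\alpha$.

\subsection{The theorem}

\begin{stm}{Theorem}\label{main}
For every $d\geq1$, the formula $D_dK=(j^*K,\Phi^dK,u^d_K,\xi^d_K)$ defines a
functor $D_d:\Perv^d(X,\Sigma)\to\gB^d_\F$. The functors $D_d$ and
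$B_d:\gB^d_\F\to\Perv^d(X,\Sigma)$ are mutually quasi-inverse equivalences.
\end{stm}

\subsection{The proof}

\noindent{\bf First Part:} $B_d$ is an equivalence.

\numero\label{surj} {\it $B_d$ is essentially surjective.} Let $K$ be
$d$-perverse, $\cL=j^*K$ and $P=P(\cL)$. By \ref{facts}(b), the augmentation
$\alpha:\cL\to j^*P$ extends to a morphism $K\to P$. Complete it to a
distinguished triangle in $\cD_X$,
$$K\to P\xrightarrow{\ v\ }N\to K[1].$$
Both $P$ and $K[1]$ have cohomology in degrees $\leq d-1$, hence so has $N$. By
(\ref{res}), $j^*N\simeq\Q^d\cL[1-d]$, and $\R i^!N\simeq\R i^!K[1]$ has
cohomology in degrees $\geq d-1$. So \ref{facts}(a) shows that $N$ also has
cohomology in degrees $\geq d-1$. Thus we may take $N=\cF[1-d]$ with
$\cF\in\gA_X$.

By \ref{facts}(c), $v=\pm u$ for a chain map $u:P^{d-1}\to\cF$, where we use the
sign of (\ref{T}). The long exact cohomology sequence over $U$ shows that $j^*u$
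is surjective and that its kernel is the image of $g^{d-2}$ (of $\alpha$ if
$d=1$). Therefore $j^*u=\sigma\circ q^{d-1}$ for an isomorphism $\sigma$, and
$\cO=(\cL,\cF,u,\sigma)$ is an object of $\gB^d_\F$. Our triangle and (\ref{T})
share the arrow $v$, so $K\simeq B_d\cO$.

\numero\label{ff} {\it $B_d$ is fully faithful.} Let $\cO,\cO'$ be two objects,
with primes on everything attached to $\cO'$. Apply $\Hom(B,-)$ to the triangle
(\ref{T}) of $\cO'$. By \ref{facts}(b),
$$\Hom(B,P'[-1])=\Hom(\cL,j^*P'[-1])=0,$$
since $j^*P'[-1]$ lies in degrees $\geq1$. The group $\Hom(B,\cF'[-d])$ is given
by \ref{facts}(c). We obtain an exact sequence
\begin{equation}\label{hom}
0\to\{e:\cF\to\cF'\mid e\circ u=0\}\xrightarrow{e\,\mapsto B_d(0,e)}
\Hom(B,B')\xrightarrow{p'\circ-}\Hom(B,P').
\end{equation}

If $B_d(f,g)=0$ in $\cD_X$, then $f=0$ by restriction to $U$, and then $g=0$ by
(\ref{hom}). So $B_d$ is faithful.

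Now let $\varphi:B\to B'$ be a morphism in $\cD_X$ and put
$f=j^*\varphi:\cL\to\cL'$. The morphisms $p'\circ\varphi$ and $P(f)\circ p$ both
restrict to $\alpha\circ f=\F f\circ\alpha:\cL\to j^*P'$, so they are equal by
\ref{facts}(b). Axiom (TR3), applied to the triangles (\ref{T}), gives
$g:\cF\to\cF'$ such that $g\circ u=u'\circ P(f)$ as morphisms $P\to\cF'[1-d]$.
By \ref{facts}(c) this is an equality of chain maps, so $(f,g)$ is a morphism
$\cO\to\cO'$. The difference $\varphi-B_d(f,g)$ is killed by $p'$. By
(\ref{hom}) it equals $B_d(0,e)$ for some $e$, whence $\varphi=B_d(f,g+e)$. So
$B_d$ is full.
\bigskip

\noindent{\bf Second Part:} $D_d$ is a quasi-inverse of $B_d$.
\medskip

Let $B=B_d\cO$. For $0\leq n\leq d$, let $B_{(n)}$ be the complex
$B^n\to\cdots\to B^d$, with unchanged differentials, placed in degrees
$[0,d-n]$. Thus
$$B_{(n)}=B_{d-n}(\Q^n\cL,\cF,u,\sigma)\quad(n<d),\qquad B_{(d)}=\cF.$$
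We identify $j^*B_{(n)}$ with $\Q^n\cL$, through $\alpha$ if $n<d$ and through
$\sigma$ if $n=d$. The differential of $B$ is then a chain map
$\partial^n:B^n\to B_{(n+1)}$ with $j^*\partial^n=q^n$.

\begin{stm}{Lemma}\label{step}
For $0\leq n<d$ there is an isomorphism $\lambda_n:\Phi B_{(n)}\to B_{(n+1)}$,
natural in $\cO$, such that $\lambda_n\circ u^1_{B_{(n)}}=\partial^n$.
\end{stm}

\begin{pf}
Since $B_{(n)}$ is itself a model, we may assume $n=0$. We show that the three
natural arrows
$$\Phi B\xleftarrow{\ c_B\ }\cone(\rho_B)\xrightarrow{(r,1)}\cone(p_0)
\xrightarrow{\ \pi\ }B_{(1)}$$
are isomorphisms in the derived category. Here $p_0:B\to B^0$ is the projection
onto the first term, and $r,\pi$ are defined below.

The functor $j_*\F$ is exact on $\gA_U$, so
$\varepsilon:=j_*\F\alpha:B^0=j_*\F\cL\to EB$ is a quasi-isomorphism. For an
injective resolution $B\to I$, its composite with $EB\to EI$ is the
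quasi-isomorphism of \ref{u1}. Hence $EB\to EI$ and $c_B$ are
quasi-isomorphisms, and $u^1_B=c_B\circ(\varepsilon,0)$.

Let $r:EB\to B^0$ be the chain map given in degree $0$ by
$j_*\nu:j_*\F\F\cL\to j_*\F\cL$. The identities (\ref{nu}) say that
$$r\circ\rho_B=p_0,\qquad r\circ\varepsilon=1.$$
By the first, $(r,1)$ is a chain map. By the second, $r$ is a quasi-isomorphism,
and so is $(r,1)$.

Finally, $\cone(p_0)$ is the complex
$$B^0\xrightarrow{x\,\mapsto(x,-\partial x)}B^0\oplus B^1
\xrightarrow{(y,x)\,\mapsto-\partial x}B^2\xrightarrow{-\partial}\cdots$$
starting in degree $-1$. Put $\pi(y,x)=\partial y+x$ in degree $0$, and
$\pi=(-1)^k$ in degree $k\geq1$. This is a surjective chain map onto $B_{(1)}$.
Its kernel $B^0\xrightarrow{\sim}\{(y,-\partial y)\}$ is acyclic.

Set $\lambda_0=\pi\circ(r,1)\circ c_B^{-1}$. Then
$\lambda_0\circ u^1_B=\pi\circ(r\varepsilon,0)=\partial^0$.
\end{pf}

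\numero Define natural isomorphisms $\Lambda_n:\Phi^nB\to B_{(n)}$ by
$\Lambda_0=1$ and $\Lambda_{n+1}=\lambda_n\circ\Phi\Lambda_n$. Suppose that
$j^*\Lambda_n\circ\xi^n=1$ for some $n<d$; this holds for $n=0$. By
(\ref{iter}), the naturality of $u^1$ and the lemma,
$$\Lambda_{n+1}\circ u^{n+1}
=\lambda_n\circ u^1_{B_{(n)}}\circ j_*\F(j^*\Lambda_n\circ\xi^n)=\partial^n.$$
Restricting to $U$ and using (\ref{rel}) gives
$j^*\Lambda_{n+1}\circ\xi^{n+1}\circ q^n=q^n$. As $q^n$ is an epimorphism of
sheaves, $j^*\Lambda_{n+1}\circ\xi^{n+1}=1$.

After $d$ steps we have a natural isomorphism $\Lambda_d:\Phi^dB\to\cF$ with
$$\Lambda_d\circ u^d_B=u,\qquad j^*\Lambda_d\circ\xi^d_B=\sigma,$$
where the identification $\sigma$ is now written out. So $D_dB$ is an object of
$\gB^d_\F$, and $(1,\Lambda_d):D_dB_d\cO\to\cO$ is an isomorphism, natural in
$\cO$. Every $d$-perverse sheaf is isomorphic to some $B_d\cO$, and $u^d,\xi^d$
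are natural, so $D_d$ is a functor with values in $\gB^d_\F$. Since $B_d$ is an
equivalence and $D_dB_d\simeq\Id$, we also have $B_dD_d\simeq\Id$. This proves
theorem \ref{main}.\hfill Q.E.D.

\section{Applications}

\subsection{The effect of $\Phi$ on perversities}

The following statement, one half of \cite[(2.3.1)]{gn}, is needed there in
order to define $D_d$. Here it is a consequence of the proof.

\begin{stm}{Corollary}
For $d\geq1$, the functor $\Phi$ sends $\Perv^d(X,\Sigma)$ into
$\Perv^{d-1}(X,\Sigma)$.
\end{stm}

\begin{pf}
By \ref{surj} and \ref{step}, $\Phi K$ is isomorphic to some $B_{(1)}$. This
complex is $(d-1)$-perverse by \ref{tri} if $d\geq2$, and it is an object of
$\gA_X$ if $d=1$.
\end{pf}

\subsection{Other resolutions}

The First Part uses neither the adjunction $(G,F)$ nor the exactness of $\F$.
Let $S^0\to\cdots\to S^{d-1}$ be any complex of additive functors
$\gA_U\to\gB_U$ with an augmentation $\Id\to S^0$. Assume that, for all
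$\cL\in\gA_U$, the sequence $0\to\cL\to S^0\cL\to\cdots\to S^{d-1}\cL$ is exact
and each $S^n\cL$ is $j_*$-acyclic.

Let $\gB^d_S$ be the category of triples $(\cL,\cF,u)$, with $\cL\in\gA_U$ and
$\cF\in\gB_X$, such that
\begin{equation}\label{gen}
j_*S^0\cL\to\cdots\to j_*S^{d-1}\cL\xrightarrow{\ u\ }\cF
\end{equation}
is a complex in degrees $[0,d]$ which belongs to $\cD_X$ and restricts on $U$ to
a resolution of $\cL$ via the augmentation. Morphisms are the pairs $(f,g)$ with
$g\circ u=u'\circ j_*S^{d-1}f$.

\begin{stm}{Proposition}
The complex {\rm(\ref{gen})} defines an equivalence from $\gB^d_S$ to
$\Perv^d(X,\Sigma)$.
\end{stm}

\begin{pf}
Let $P(\cL)$ consist of the first $d$ terms of (\ref{gen}). The proof of
perversity in \ref{tri} and the proof of \ref{ff} are unchanged. In \ref{surj},
form the triangle in $\D^+(\gB_X)$, and replace $\Q^d\cL$ by the cokernel of the
last arrow of $\cL\to S^0\cL\to\cdots\to S^{d-1}\cL$. The resulting complex
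(\ref{gen}) is isomorphic to $K$, so it belongs to $\cD_X$.
\end{pf}

This applies to the resolution $\F\to\F^2\to\cdots$ whenever its terms are
$j_*$-acyclic. That case was suggested by Deligne and announced in
\cite[4.5]{gn}, and we claim no priority for it; see also \cite{gn2}.

\end{document}
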